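\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{example}[defi]{Example}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\AH}{\mathfrak{A}_H}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\eps}{\varepsilon}

\title{The ring of integers of Hopf-Galois extensions\\ of $p$-adic fields with wild inertia of order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The freeness of the ring of integers over its associated order is understood for extensions of $p$-adic fields of degree $p$. We treat extensions $L/K$ of arbitrary degree whose normal closure has wild inertia of order $p$. For a class of Hopf-Galois structures containing the classical one and all those in degree $p$, we determine the associated order of every fractional ideal and give a necessary and sufficient numerical condition for freeness. In particular, this decides the classical problem for all Galois extensions whose ramification index is exactly divisible by $p$. If $L/K$ is not maximally ramified, we put the condition for $\OO_L$ in closed form for all but finitely many tame degrees, for each $p$. We also obtain closed forms for extensions that are both totally and maximally ramified, and for Galois extensions of $\QQ_p$.
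\end{abstract}

\noindent\textbf{\textit{MSC---}} 11S15, 11R33, 12F10, 16T05.

\section{Introduction}

A Galois extension $L/K$ of $p$-adic fields with group $G$ is a free $K[G]$-module, but by Noether's theorem $\OO_L$ is free over $\OO_K[G]$ only when the ramification is tame. Since Leopoldt, the question for wild extensions has been whether $\OO_L$ is free over the largest order of $K[G]$ acting on it. The question makes sense for any Hopf-Galois structure $H$ on a finite extension $L/K$ and any fractional ideal $\pp_L^h$. The associated order of this ideal is
$$\AH(h)=\{\lambda\in H\mid\lambda\cdot\pp_L^h\subseteq\pp_L^h\},$$
and we write $\AH=\AH(0)$. Let $e$ be the ramification index of $K/\QQ_p$. In degree $p$ the answer is as follows.

\begin{teo}[F. Bertrandias, J.P. Bertrandias, Ferton; Gil-Muñoz]\label{known}
Let $p$ be odd and let $L/K$ be a ramified extension of degree $p$, with its unique Hopf-Galois structure $H$. Let $t\in\ZZ_{(p)}$ be its ramification jump and let $0\leq a<p$ be the residue of $t$.
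\begin{itemize}
\item[(1)] If $t=\frac{pe}{p-1}$, then $\OO_L$ is $\AH$-free.
\item[(2)] If $t<\frac{pe}{p-1}-1$, freeness is equivalent to $a\mid p-1$.
\item[(3)] Otherwise, freeness is equivalent to $\frac ap$ having a continued fraction of length at most $4$.
\end{itemize}
\end{teo}

The cyclic case is in \cite{BF,BBF}. The case of a dihedral normal closure is the main theorem of \cite{GM22}, and the general case is in \cite{GM24}. Most of (2) also follows from the theory of scaffolds \cite{BCE,Eld}. Recently Gil-Muñoz \cite{GM26} has dealt with all fractional ideals in degree $p$.

When tame ramification is present as well, the criteria we know of concern special groups or special ground fields. Ferton \cite[Chapitre III]{Fer} studied dihedral extensions of degree $2p$. Bergé \cite{Ber} treated cyclic inertia groups over absolutely unramified fields, and Jaulent \cite{Jau} treated metacyclic extensions of $\QQ$. Gil-Muñoz and Rio \cite{GR} considered all Hopf-Galois structures on dihedral degree $2p$ extensions of $\QQ_p$.

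In this paper the prime $p$, the ground field, the tame degree and the residue degree are arbitrary. Let $\Lt$ be the normal closure of $L/K$, let $G=\mathrm{Gal}(\Lt/K)$, and let $G_0\supseteq G_1$ be the inertia and wild inertia groups. We assume throughout that
$$|G_1|=p.$$
Then $L/K$ has ramification index $rp$ with $p\nmid r$. We define $t$ and $c$ from the different by
$$v_L(\mathfrak{D}_{L/K})=rp-1+(p-1)t,\qquad c=rpe-(p-1)t.$$
If $L/K$ is Galois, $t$ is its positive lower ramification jump. The number $c$ is a non-negative integer, and $L/K$ is called maximally ramified if $c=0$.

We work with the Hopf-Galois structures that are \emph{adapted} to the filtration $G_0\supseteq G_1$ (Definition \ref{adapted}). The classical structure is adapted, as are the structure in degree $p$ and all commutative structures in squarefree degree. Passing to the opposite structure if necessary, we also cover all structures in degree $pl$, where $l\neq p$ is a prime with $l\not\equiv1\pmod p$.

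In Section \ref{sectext} we attach to an adapted structure an integer $\ell$, defined modulo $rp$, and a subgroup $\Delta$ of $(\ZZ/rp)^*$. We write $Q$ for the image of $\Delta$ in $(\ZZ/r)^*$; it is trivial if $L/K$ is totally ramified. For commutative $H$ we have $\ell\equiv c$ and $\Delta=1$. For the classical structure, $\ell=t$ and $\Delta$ describes the action of $G$ on $G_1\times G_0/G_1$, so $Q$ is generated by the cardinality $q$ of the residue field of $K$.

\begin{teo}\label{main}
Let $H$ be an adapted Hopf-Galois structure on $L/K$, and suppose that $r>1$.
\begin{itemize}
\item[(1)] Let $t=\frac{rpe}{p-1}$ and let $L/K$ be totally ramified. Then $\OO_L$ is $\AH$-free if and only if either $r\mid2\ell$, or $r=p-1$ and $\gcd(\ell,r)=1$.
\item[(2)] Let $t<\frac{rpe}{p-1}-r$. If $p\geq5$, then $\OO_L$ is $\AH$-free if and only if
$$\ell\equiv\pm1\pmod{rp}.$$
If $p=3$, the only further free case is $\ell\equiv-2\pmod{3r}$ with $Q=1$. If $p=2$, freeness is equivalent to $Q=1$.
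\item[(3)] Let $\frac{rpe}{p-1}-r\leq t<\frac{rpe}{p-1}$. Suppose that $\gcd(\ell,r)>p$, which is automatic if $r>(p-1)^2$. Then $\OO_L$ is $\AH$-free if and only if $\ell\equiv r\pmod{rp}$ and $Q=1$.
\end{itemize}
\end{teo}

We deduce this from a criterion valid for all $r$, $t$ and $h$. Let $S=\{h,\dots,h+rp-1\}$, with the multiples of $p$ removed if $c=0$. We also regard $S$ as a subset of $\ZZ/rp$. Put $d=r/\gcd(\ell,r)$, and let $b=p$ if $c>0$ and $b=d$ if $c=0$. The set $S$ has two partitions.
\begin{itemize}
\item The \emph{chains} are the sets $\{n,n+\ell,\dots,n+(b-1)\ell\}\bmod rp$, where $n\in S$, and where we require $n\equiv\ell\pmod p$ if $c>0$.
\item The \emph{blocks} are the inverse images of the $Q$-orbits in $\ZZ/r$ if $c>0$, and the $\Delta$-orbits if $c=0$.
\end{itemize}
Define $\psi\colon\ZZ\to\ZZ$ and, for $n\in S$ and $0\leq j<b$, integers $\nu_j(n)$ by
$$\psi(n)=\begin{cases}n+\ell&\text{if }p\nmid n,\\ n+\ell+c&\text{if }p\mid n,\end{cases}\qquad\nu_j(n)=\Big\lfloor\frac{\psi^j(n)-h}{rp}\Big\rfloor.$$
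For a block $\Omega$, let $m_j(\Omega)=\min_{n\in\Omega}\nu_j(n)$. We call $n\in\Omega$ \emph{minimal} if $\nu_j(n)=m_j(\Omega)$ for all $j$. A \emph{transversal} is a set of minimal elements that has exactly one element in each chain and exactly $|\Omega|/b$ elements in each block $\Omega$.

\begin{teo}\label{criterion}
Let $H$ be an adapted Hopf-Galois structure on $L/K$ and let $h\in\ZZ$. Then $\pp_L^h$ is $\AH(h)$-free if and only if there is a transversal.
\end{teo}

The numbers $m_j(\Omega)$ also give an explicit basis of the associated order after an unramified extension of scalars (Proposition \ref{order}). If $r=1$, the invariants are those of a degree $p$ extension, so Theorem \ref{known} holds for any residue degree. For $r=1$ and $c>0$ there is one chain and one block, and our criterion becomes the common minimizer condition of \cite{GM26}.

We prove Theorem \ref{criterion} in Section \ref{sectcrit}. As in \cite{Eld,GM24}, we use the generator of Tate and Oort \cite{TO}. The new difficulty is that $H$ need not be commutative, and that $\OO_L$ may be projective without being free. We handle this by grading the associated order and matching indecomposable summands. The three parts of Theorem \ref{main} are proved in Sections \ref{sectmax}, \ref{sectlow} and \ref{secthigh}; the first relies on the non-vanishing of Dirichlet $L$-functions at $1$. In Section \ref{sectcons} we obtain a closed answer for Galois extensions of $\QQ_p$.

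Two situations are decided by Theorem \ref{criterion} but are not put in closed form in general. One is the range of (3) with $\gcd(\ell,r)<p$, which leaves finitely many pairs $(r,\ell\bmod rp)$ for each $p$. The other is that of maximally ramified extensions that are not totally ramified. We do not treat a structure when neither it nor its opposite is adapted.

\section{Preliminaries}

\subsection{Adapted Hopf-Galois structures}

Let $X=G/\mathrm{Gal}(\Lt/L)$, on which $G$ acts faithfully. The $G_1$-orbits have $p$ elements. The $G_0$-orbits have $rp$ elements, and their number is the residue degree $f$ of $L/K$. By \cite{GP}, every Hopf-Galois structure on $L/K$ has the form $H=\Lt[N]^G$, where $N\subseteq\mathrm{Perm}(X)$ is a regular subgroup normalized by $G$. The action comes from that of $N$ on $\Lt\otimes_KL=\mathrm{Map}(X,\Lt)$.

\begin{defi}\label{adapted}
The structure $H$ is adapted if $N$ has normal subgroups $N_1\subseteq N_0$ with the same orbits as $G_1$ and $G_0$ respectively, $G_1$ centralizes $N$, and $G_0$ acts trivially on $N/N_1$.
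\end{defi}

Here $N_i$ consists of the elements of $N$ that preserve every $G_i$-orbit, so it is normalized by $G$. For the classical structure, $N$ is the group of right translations of $G$, and the conditions clearly hold.

The centralizer of $N$ in $\mathrm{Perm}(X)$ defines the opposite structure. Truman \cite{Tru} proved that a fractional ideal is free over its associated order in $H$ if and only if it is free over its associated order in the opposite structure. The next result justifies the remaining examples in the introduction.

\begin{pro}
Suppose that $N$ has a normal subgroup $N_1$ of order $p$ such that $N/N_1$ is cyclic of squarefree order prime to $p$. Then $H$ or its opposite is adapted.
\end{pro}
\begin{proof}
Identify $X$ with $N$. Then $N$ acts by left translations, its centralizer by right translations, and $G$ by maps $x\mapsto n\varphi(x)$ with $\varphi\in\mathrm{Aut}(N)$. For each prime $l$ dividing $[N:N_1]$, this gives a transitive affine action of $G$ on the factor $\ZZ/l$ of $N/N_1$. A normal subgroup of $G$ acts there trivially or transitively. Hence $G_1$ acts trivially and the cyclic group $G_0/G_1$ acts by translations. Thus $G_0$ acts on $N/N_1$ as the translations by a subgroup $N_0/N_1$. It remains to show that $G_1$ consists of left or of right translations.

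A generator of $G_1$ is $x\mapsto n\varphi(x)$, with $n\in N_1$ and $\varphi$ trivial on $N/N_1$. Since $\varphi^p=1$, it is also trivial on $N_1$. As $H^1(N/N_1,N_1)=0$, $\varphi$ is conjugation by an element of $N_1$. So $G_1$ lies in the group $V$ of maps $x\mapsto n_1xn_2$ with $n_1,n_2\in N_1$. If $N_1$ is central we are done. Otherwise $V\cong\FF_p^2$, and by transitivity $G$ contains a map $x\mapsto n\varphi(x)$ with $n$ not centralizing $N_1$. This map acts on the two factors of $V$ by different scalars and normalizes $G_1$. Hence $G_1$ is one of the factors.
\end{proof}

\subsection{Two lemmas}

Let $\OO$ be a complete discrete valuation ring. The Krull-Schmidt theorem holds for lattices over an $\OO$-order \cite[(6.12)]{CR}. It also holds for graded lattices, because their endomorphism rings are finite $\OO$-algebras. The following consequence is standard in graded representation theory (compare \cite{GG}).

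\begin{lema}\label{graded}
Let $\Lambda$ be an $\OO$-order graded by a finite cyclic group. If two graded lattices are isomorphic as $\Lambda$-modules, then their graded indecomposable summands agree up to order and shifts of the grading.
\end{lema}
\begin{proof}
The sum of all shifts of a graded lattice $Y$ has a copy of $Y$ in each degree, and $\lambda\in\Lambda$ of degree $j$ maps the copy in degree $k$ to the copy in degree $k+j$ by $y\mapsto\lambda y$. So this sum depends only on the ungraded module $Y$. Apply the Krull-Schmidt theorem to it.
\end{proof}

\begin{lema}\label{interval}
Let $1\leq s<r/2$. If multiplication by $u\in(\ZZ/r)^*$ preserves $\{1,\dots,s\}$, then $u=1$.
\end{lema}
\begin{proof}
We may take $1\leq u\leq s$. If $u\geq2$, then $k=\lfloor s/u\rfloor+1\leq s$, while $s<ku\leq2s<r$.
\end{proof}

\section{Extensions with wild inertia of order $p$}\label{sectext}

From now on $H$ is adapted. Put $K'=\Lt^{G_0}$, $\OO=\OO_{K'}$ and $\pi=\pi_K$. The algebra $H'=K'\otimes_KH=\Lt[N]^{G_0}$ acts on $K'\otimes_KL$, which is a product of $f$ fields indexed by the $G_0$-orbits in $X$. One of these fields is $L'=LK'\subseteq\Lt$, which is totally ramified of degree $rp$ over $K'$. Let $v$ be its normalized valuation and $\pp$ its prime ideal. We write $[k]\in\ZZ_p$ for the Teichmüller lift of $k\in\FF_p^*$.

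\subsection{Generators of the Hopf algebra}

Write $G_0=G_1\rtimes\langle\tau\rangle$ and $N_1=\langle\sigma\rangle$. The element $\tau$ has order prime to $p$ and acts affinely on each coset of $N_1$ in $N$, so it has a fixed point in each coset. Thus $N=N_1N^\tau$. By the Schur-Zassenhaus theorem, $N_0\cap N^\tau$ has a subgroup $C$ of order $r$, unique up to conjugation by $N_1\cap N^\tau$. The normalizer $U$ of $C$ in $N^\tau$ therefore satisfies $N=N_1U$. Fix a set $\mathcal{R}\subseteq U$ of representatives of $N/N_0$.

The elements of $U$ lie in $H'$ and act on $K'\otimes_KL$ by algebra automorphisms. They permute the factors through the regular action of $N/N_0$. The group $C$ acts faithfully on $L'$, so it is cyclic. There is a faithful character $\theta\colon C\to\OO^*$ such that
$$\gamma y\equiv\theta(\gamma)^{v(y)}y\pmod{\pp^{v(y)+1}},\qquad\gamma\in C,\ y\in L'^*.$$
Conjugation gives a homomorphism
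$$\delta\colon N\longrightarrow\mathrm{Aut}(N_1)\times\mathrm{Aut}(N_0/N_1)=\FF_p^*\times(\ZZ/r)^*=(\ZZ/rp)^*.$$
Let $\omega$ be its first component and $\Delta$ its image. Let $D\subseteq\FF_p^*$ and $Q\subseteq(\ZZ/r)^*$ be the projections of $\Delta$.

Identify $\QQ_p[N_1]$ with $\QQ_p\times\QQ_p(\zeta_p)$ and let $w_0=(0,\sqrt[p-1]{-p})$. The second coordinate is a uniformizer, so $w_0$ is $\sigma-1$ times a unit of the local ring $\ZZ_p[N_1]$. We have $w_0^p=-pw_0$, and the automorphism $\sigma\mapsto\sigma^k$ multiplies $w_0$ by $[k]$. By Hilbert's Theorem 90 there is a non-zero $z\in\Lt^{G_1}$, unique up to $K'^*$, such that $w=zw_0$ lies in $H'$. Then
\begin{equation}\label{rel}
w^p=\eta w\ \text{ with }\eta=-pz^{p-1}\in K',\qquad uwu^{-1}=[\omega(u)]w\ \text{ for }u\in U.
\end{equation}
Let $H_0$ be the $K'$-algebra generated by $w$ and $C$. The elements $uw^j\gamma$, with $u\in\mathcal{R}$, $0\leq j<p$ and $\gamma\in C$, form a basis of $\Lt[N]$. Hence $H'=\bigoplus_{u\in\mathcal{R}}uH_0$. The element
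$$\iota=w^{p-1}/\eta$$
is a central idempotent of $H_0$, and $(1-\iota)w=0$. Put $\kappa=v_{K'}(\eta)$.

\subsection{The arithmetic of $L/K$}

\begin{pro}\label{arith}
There is $\beta\in L'^*$ such that, with $\ell=v(\beta)$,
\begin{equation}\label{raise}
w\cdot y\equiv v(y)\beta y\pmod{\pp^{v(y)+\ell+1}},\qquad y\in L'^*.
\end{equation}
Moreover:
\begin{itemize}
\item[(1)] $c+(p-1)\ell=\kappa rp$. We have $c\geq0$, with equality if and only if $p\mid\ell$.
\item[(2)] $[\omega(\gamma)]=\theta(\gamma)^\ell$ for $\gamma\in C$. Consequently $d\mid p-1$ and $r\mid c$. Also $\delta(N_0)=\mu_d\times1$, where $\mu_d\subseteq\FF_p^*$ has order $d$, and every element of $Q$ is congruent to $1$ modulo $d$.
\end{itemize}
\end{pro}
\begin{proof}
Let $x_0\in X$ be the trivial coset, and let $g\in G_1$ satisfy $\sigma^{-1}x_0=gx_0$. As $g$ and $\sigma$ commute, $\sigma^{-k}x_0=g^kx_0$ for all $k$. So $w$ acts on $L'\subseteq\Lt$ as $z(g-1)$ times a unit of $\ZZ_p[G_1]$.

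Let $\tilde t$ be the jump of the cyclic extension $\Lt/\Lt^{G_1}$. We use two classical facts \cite[Chapter IV, \S2]{Ser}. The class of $g(y)/y-1$ in $\pp_{\Lt}^{\tilde t}/\pp_{\Lt}^{\tilde t+1}$ is $v_{\Lt}(y)$ times a fixed non-zero class. Also $\tilde t\leq v_{\Lt}(p)/(p-1)$, with equality if and only if $p\mid\tilde t$. Since $m=[\Lt:L']$ is prime to $p$, the first fact gives \eqref{raise}, with $\beta=(w\cdot\pi_L)/\pi_L$ and $m\ell=v_{\Lt}(z)+\tilde t$.

Transitivity of the different gives $\tilde t=mt$. Hence $v(\eta)=rpe+(p-1)(\ell-t)$, which is the identity in (1). The rest of (1) follows from the second fact, because $p\mid v_{\Lt}(z)$.

Comparing leading terms in $\gamma w\cdot\pi_L=[\omega(\gamma)]w\gamma\cdot\pi_L$ gives the formula in (2). Thus $\omega(C)$ has order $d$, and $r$ divides $(p-1)\ell$ and hence $c$. The last claim holds because $\omega|_C$ is invariant under conjugation by $U$.
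\end{proof}

By rescaling $z$ we may replace $\ell$ by any integer congruent to it modulo $rp$. This adds a constant to each $\nu_j$, so it does not affect minimality. For the classical structure we can take $z=1$, and then $\ell=t$. For commutative $H$ we have $r\mid\ell$, and so $\ell\equiv c\pmod{rp}$. The number $\ell$ of \cite{GM22} is the case $r=1$, $m=2$, $v_{\Lt}(z)=p$.

Since $c/r$ is zero or prime to $p$, the three ranges of $t$ in Theorem \ref{main} are $c=0$, $c>rp$ and $0<c<rp$.

\subsection{Reduction to the inertia part}

Let $M=\pp^h$. Then $\mathfrak{M}=\OO\otimes_{\OO_K}\pp_L^h$ equals $\bigoplus_{u\in\mathcal{R}}uM$. By flatness, its associated order in $H'$ is $A=\OO\otimes_{\OO_K}\AH(h)$. Put $\Lambda=A\cap H_0$, and let $A_0$ be the associated order of $M$ in $H_0$. The subspaces $uH_0$ send a given factor of $K'\otimes_KL$ to pairwise different factors. Therefore
\begin{equation}\label{induced}
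A=\bigoplus_{u\in\mathcal{R}}u\Lambda=\bigoplus_{u\in\mathcal{R}}\Lambda u,\qquad\Lambda=\bigcap_{u\in\mathcal{R}}uA_0u^{-1}.
\end{equation}
For group algebras this description goes back to \cite{Ber}.

\begin{pro}\label{reduction}
The ideal $\pp_L^h$ is $\AH(h)$-free if and only if $\mathfrak{M}\cong\Lambda^f$ as $\Lambda$-modules.
\end{pro}
\begin{proof}
Necessity is clear from \eqref{induced}. Conversely, \eqref{induced} shows that $A\otimes_\Lambda uM\to\mathfrak{M}$ is an isomorphism for each $u$. So $\mathfrak{M}\cong\Lambda^f$ implies $\mathfrak{M}^f\cong A^f$ as $A$-modules. Restrict to $\AH(h)$ and apply the Krull-Schmidt theorem.
\end{proof}

\section{The general criterion}\label{sectcrit}

\subsection{Determination of the associated order}

We first attach an idempotent $\eps_n\in H_0$ to each integer $n$. If $c>0$, it is the idempotent of $\OO[C]$ belonging to the character $\theta^n$.

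If $c=0$, then $rp\mid d\ell$ and $W=\pi^{-d\ell/rp}w^d$ is central in $H_0$. By \eqref{raise}, $W$ preserves each $\pp^n$ and acts on $\pp^n/\pp^{n+1}$ as $n^d\alpha$, for a fixed non-zero $\alpha\in\OO/\pi$. By \eqref{rel}, $W$ is a root of $Y^{1+(p-1)/d}-\eta\pi^{-\kappa}Y\in\OO[Y]$. Modulo $\pi$ this polynomial has the $1+(p-1)/d$ distinct roots $n^d\alpha$. So it splits over $\OO$, and the projectors onto the eigenspaces of $W$ lie in $\OO[W]$. We let $\eps_n$ be the product of the projector belonging to $n^d\alpha$ and the idempotent of $\theta^n$.

In both cases $\eps_n$ preserves all powers of $\pp$ and acts as the identity on $\pp^n/\pp^{n+1}$. By \eqref{rel} and Proposition \ref{arith},
\begin{equation}\label{idem}
w\eps_n=\eps_{n+\ell}w,\qquad u\eps_nu^{-1}=\eps_{\delta(u)^{-1}n}\ \text{ for }u\in U.
\end{equation}
We say that $n,n'\in S$ are in the same \emph{class} if $\eps_n=\eps_{n'}$. The classes are the residue classes modulo $r$ if $c>0$, and the orbits of $\mu_d\times1$ if $c=0$. Each has $b$ elements. A block $\Omega$ consists of $|\Omega|/b$ classes, which $N/N_0$ permutes transitively.

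If $c=0$, then $\iota\in\Lambda$ and $(1-\iota)\Lambda\cong\OO[C]\cong\OO^r$. Each $(1-\iota)uM$ contains every character of $C$ once, so it is free over this ring. Thus for $c=0$ we may replace $H_0,A_0,\Lambda,M,\mathfrak{M}$ by their products with $\iota$. We do so for the rest of this section.

\begin{pro}\label{basis}
There is an $\OO$-basis $\{x_n\}_{n\in S}$ of $M$ with $v(x_n)=n$ and $\eps_nx_n=x_n$ such that, for $0\leq j<b$,
$$w^jx_n\in\OO^*\pi^{\nu_j(n)}x_{n'},\qquad\text{where }n'\equiv\psi^j(n)\pmod{rp}.$$
Here $n'$ lies in the chain of $n$.
\end{pro}
\begin{proof}
For each chain $\{n,\dots,n+(b-1)\ell\}$ take $x=\eps_n\pi_L^n$. None of $n,\dots,n+(b-2)\ell$ is divisible by $p$. So \eqref{raise} gives $v(w^jx)=n+j\ell$ for $j<b$. Multiply these elements by powers of $\pi$ to bring their valuations into $S$. We obtain one element of each valuation in $S$, and hence a basis.

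It remains to compute $w^bx$. If $c>0$, it equals $\eta wx$, which has valuation $n+p\ell+c=\psi^p(n)$. If $c=0$, it equals $\pi^{d\ell/rp}Wx$, and $Wx\in\OO^*x$.
\end{proof}

Suppose that $c>0$. The \emph{position} of $n$ is the integer $1\leq i\leq p$ with $n\equiv i\ell\pmod p$. Elements in position $1$ are called \emph{initial}. Each class and each chain has one element in each position. Modulo $rp$, the map $\psi$ permutes the non-initial elements of a chain in a cycle of length $p-1$. For $n$ in position $i$ and $0\leq j<p$,
\begin{equation}\label{psi}
\psi^j(n)=\begin{cases}n+j\ell&\text{if }i+j\leq p,\\ n+j\ell+c&\text{if }i+j>p.\end{cases}
\end{equation}

\begin{pro}\label{order}
The elements $\pi^{-m_j(\Omega)}w^j\eps$ form an $\OO$-basis of $\Lambda$. Here $0\leq j<b$, $\eps$ runs through the idempotents of the classes, and $\Omega$ is the block containing the class of $\eps$. Together with \eqref{induced}, this determines $\OO\otimes_{\OO_K}\AH(h)$.
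\end{pro}
\begin{proof}
The idempotents $\eps$ lie in $A_0$. Let $\lambda=\sum_{j<b}a_jw^j\eps\in A_0$ with $a_j\in K'$. Apply $\lambda$ to some $x_n$ with $\eps_n=\eps$, taking $n$ initial if $c>0$. The terms are multiples of distinct basis vectors, so $a_0\in\OO$ and $\lambda-a_0\eps\in A_0$. For every $n$, the vectors $w^jx_n$ with $1\leq j<b$ are multiples of distinct basis vectors. Hence each $a_jw^j\eps$ lies in $A_0$.

Now $a_jw^j\eps\in A_0$ means that $v_{K'}(a_j)\geq-\nu_j(n)$ for all $n$ in the class of $\eps$. Intersecting the conjugates of $A_0$ replaces the class by its block, by \eqref{rel} and \eqref{idem}.
\end{proof}

\subsection{Freeness over the associated order}

For a chain $\Gamma$, let $M_\Gamma=\bigoplus_{n\in\Gamma}\OO x_n$. This is a $\Lambda$-module, and $M=\bigoplus_\Gamma M_\Gamma$. If $c>0$, let $M'_\Gamma=M_\Gamma\cap\iota L'$, which is spanned by the $x_n$ with $n\in\Gamma$ non-initial.

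Still for $c>0$, call $n\in S$ \emph{low} if it is initial and $n<h+c$. By \eqref{psi} and Proposition \ref{arith} (1), $\nu_{p-1}(n)<\kappa$ if $n$ is low, and $\nu_{p-1}(n)=\kappa$ otherwise. Call a block \emph{split} if it has no low element. By Proposition \ref{order}, the block of $n$ is split if and only if $\iota\eps_n\in\Lambda$.

\begin{lema}\label{low}
Suppose that $c>0$ and that there is a transversal $T$.
\begin{itemize}
\item[(1)] In a non-split block all initial elements are low, and they are exactly the elements of $T$ in that block.
\item[(2)] One can choose $T$ so that its elements in split blocks are non-initial. In particular, a chain without a low element has a non-initial minimal element, lying in a split block.
\end{itemize}
\end{lema}
\begin{proof}
A minimal element of a non-split block $\Omega$ has $\nu_{p-1}<\kappa$, so it is low. As $\Omega$ has exactly $|\Omega|/p$ initial elements, (1) follows. If $n\in T$ is initial and not low, then $n-c\in S$ is the element in position $p$ of both the chain and the class of $n$. Since $\psi(n-c)=\psi(n)$, we can replace $n$ by $n-c$.
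\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Propositions \ref{basis} and \ref{order} give the following for $n\in\Gamma$. The isomorphisms are given by $\lambda\mapsto\lambda x_n$, and are injective by comparison of ranks.
\begin{itemize}
\item[(a)] Let $c=0$, or let $n$ be initial. Then $n$ is minimal if and only if $\Lambda x_n=M_\Gamma$. In that case $\Lambda\eps_n\cong M_\Gamma$.
\item[(b)] Let $c>0$ and let $n$ be non-initial. Then $n$ is minimal if and only if its block is split and $\Lambda x_n=M'_\Gamma$. In that case $\iota\Lambda\eps_n\cong M'_\Gamma$.
\end{itemize}
The module $uM$ is the twist of $M$ by conjugation with $u$. The corresponding twist of $\Lambda\eps$ is $\Lambda u\eps u^{-1}$.

\emph{Sufficiency.} Let $T$ be a transversal. If $c=0$, then $M\cong\bigoplus_{n\in T}\Lambda\eps_n$ by (a). If $c>0$, choose $T$ as in Lemma \ref{low} (2). A chain with a low element $n$ has $M_\Gamma\cong\Lambda\eps_n$. For any other chain, the initial element $n_0$ lies in a split block, so $M_\Gamma$ is stable under $\iota$. If $n$ is the element of $T\cap\Gamma$, then (b) gives
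$$M_\Gamma=(1-\iota)M_\Gamma\oplus M'_\Gamma\cong(1-\iota)\Lambda\eps_{n_0}\oplus\iota\Lambda\eps_n.$$
Each block contains as many elements of $T$ as classes, and for $c>0$ as many initial elements as classes. Since $N/N_0$ permutes these classes transitively, the sum of the twists by all $u\in\mathcal{R}$ contains each $\Lambda\eps$ exactly $f$ times. So $\mathfrak{M}\cong\Lambda^f$, and Proposition \ref{reduction} applies.

\emph{Necessity.} Suppose that $\mathfrak{M}\cong\Lambda^f$, and first let $c>0$. Grade $H_0$ by $\ZZ/(p-1)$, with $w$ in degree $1$ and $C$ in degree $0$. Then $\Lambda$ is graded, and conjugation by $U$ preserves degrees. Grade $M_\Gamma$ by position. Up to a shift, $K'M_\Gamma$ is isomorphic to some $H_0\eps$. The degree zero endomorphisms of $H_0\eps$ are the $K'$-linear combinations of $\iota$ and $1-\iota$. Hence each of the lattices $M_\Gamma$ and $\Lambda\eps$ is either graded indecomposable, or is split by $\iota$ into two graded indecomposables. In either case exactly one summand is not killed by $w$. We call it the main summand; its rank is $p$ or $p-1$ respectively.

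Apply Lemma \ref{graded} to $\bigoplus_{u,\Gamma}uM_\Gamma\cong\bigoplus_\eps(\Lambda\eps)^f$. Count the main summands up to shift and twist by $U$, and divide by $f$. We obtain a bijection $\Gamma\mapsto\eps$ from chains to classes under which the main summands agree up to shift and twist. Replace each $\eps$ by a suitable $U$-conjugate, which keeps it in the same block. Then the main summand of $M_\Gamma$ is a shift of that of $\Lambda\eps$. It now suffices to find a minimal $n\in\Gamma$ with $\eps_n=\eps$, since these elements will form a transversal.

If the main summands have rank $p-1$, then the block of $\eps$ is split and $M'_\Gamma$ has a homogeneous generator fixed by $\eps$. The homogeneous components of $M'_\Gamma$ have rank one, so this generator is a unit multiple of some $x_n$. By (b), $n$ is minimal.

If they have rank $p$, then $M_\Gamma$ has a homogeneous generator $y=\eps y$. Let $n$ be the initial element of $\Gamma$. Both $y$ and $x_n$ generate the rank one quotient $M_\Gamma/M'_\Gamma$. So they have the same degree, and $\eps_n=\eps$. The component of $M_\Gamma$ in this degree is generated by $y$ over the degree zero part of $\Lambda\eps$, which is a local ring because $\Lambda\eps$ is graded indecomposable. Since $x_n$ generates a non-zero quotient of this cyclic module, it generates the module. Thus $\Lambda x_n=M_\Gamma$, and $n$ is minimal by (a).

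Finally, let $c=0$. Then $\eps H_0\eps=K'\eps$, so all $M_\Gamma$ and $\Lambda\eps$ are indecomposable. The same count, without gradings, gives $M_\Gamma\cong\Lambda\eps$, with each block used as often as it has classes. The elements of $\Gamma$ are distinct modulo $r$, so $\eps M_\Gamma=\OO x_n$ for some $n$. This $x_n$ generates $M_\Gamma$, and $n$ is minimal by (a).
\end{proof}

From now on $h=0$ and $r'=\gcd(\ell,r)=r/d$.

\section{The maximally ramified case}\label{sectmax}

If $L/K$ is totally ramified, then $N=N_0$ and $D=\mu_d$. So the next result contains Theorem \ref{main} (1).

\begin{pro}\label{maxram}
Let $c=0$, and suppose that $L/K$ is totally ramified or that $d=r$. Then $\OO_L$ is $\AH$-free if and only if either $d\leq2$, or $d=r$ and $D=\FF_p^*$.
\end{pro}

We need the following lemma, in which $\FF_p^*$ is identified with $\{1,\dots,p-1\}$.

\begin{lema}\label{dirichlet}
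Let $d>2$ divide $p-1$ and let $D$ be a subgroup of $\FF_p^*$. Suppose that $\sum_{u\in\xi}\zeta^u=0$ for every coset $\xi$ of $D$ and every primitive $d$-th root of unity $\zeta\in\mathbb{C}$. Then $D=\FF_p^*$.
\end{lema}
\begin{proof}
Otherwise there is a non-trivial character $\varphi$ modulo $p$ that is trivial on $D$, and $\sum_u\overline\varphi(u)\zeta^u=0$. Multiply by the Gauss sum of $\varphi$ and use $\zeta^p=\zeta$. This gives
$$0=\sum_{x=1}^{p-1}\varphi(x)\sum_{u=0}^{p-1}\big(\zeta\exp(2\pi ix/p)\big)^u=(\zeta-1)\sum_{x=1}^{p-1}\frac{\varphi(x)}{\zeta\exp(2\pi ix/p)-1},$$
where $\pi$ and $i$ have their usual meaning. Since $(\exp(2i\alpha)-1)^{-1}=-\frac12-\frac i2\cot\alpha$, we get $\sum_x\varphi(x)\cot\pi(\frac xp+\frac yd)=0$ for all $y$ prime to $d$.

As $d>2$, there is a character $\varphi'$ modulo $d$ such that $\chi=\varphi\varphi'$ is odd. Multiply by $\varphi'(y)$, sum over $y$ and put $n=xd+yp$. We obtain $\sum_{n=1}^{pd-1}\chi(n)\cot\frac{\pi n}{pd}=0$. For odd $\chi$ this sum equals $\frac{2pd}{\pi}L(1,\chi)$, which is non-zero by Dirichlet's theorem.
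\end{proof}

\begin{proof}[Proof of Proposition \ref{maxram}]
Under either hypothesis $Q=1$, by Proposition \ref{arith} (2). Put $R=pr'$. The chains are the sets $\{\rho+iR\mid0\leq i<d\}$ with $0<\rho<R$ and $p\nmid\rho$. Call $i$ the height of $\rho+iR$. The numbers $j\ell$ with $0\leq j<d$ run through the multiples of $R$ modulo $rp$. Hence an element is minimal if and only if it has the least height in its block.

Fix a coset $\xi$ of $D$ and $0\leq\rho_0<r'$. The blocks
$$\Omega_k=\{n\in S\mid n\bmod p\in\xi,\ n\equiv\rho_0+kr'\ (\mathrm{mod}\ r)\},\qquad k\in\ZZ/d,$$
have $|D|$ elements each. They form a cycle $\Omega_{k+1}=\Omega_k+R$, because $R\equiv r'\pmod r$. Let $a_k$ be the number of elements of height $0$ in $\Omega_k$. These have the form $\rho_0+r'u$ with $0\leq u<p$ and $u\equiv k\pmod d$, and $\sum_ka_k=|D|$.

Suppose that $a_k>0$ and that the next non-zero term is $a_{k+g}$, where $1\leq g\leq d$. The minimal elements of $\Omega_k,\dots,\Omega_{k+g-1}$ are those of heights $0,\dots,g-1$ in the $a_k$ chains starting in $\Omega_k$. These chains have no other minimal elements. So a transversal exists if and only if $a_k=g|D|/d$ for all such $k$ in all cycles.

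The map $n\mapsto R-n$ permutes the blocks, preserves the set of elements of height $0$, and reverses the cycles. So if a transversal exists, the gap before each non-zero term equals the gap after it. Thus $\OO_L$ is free if and only if every sequence $(a_k)$ is \emph{uniform}, meaning constant on a coset of a subgroup of $\ZZ/d$ and zero elsewhere.

Uniformity is clear if $d=1$, if $d=|D|=2$, or if $d=r$ and $D=\FF_p^*$. If $d=r=2$, then $-1\in D$, and $u\mapsto p-u$ shows that $a_0=a_1$. This proves sufficiency.

Now let $d>2$ and suppose that all the sequences are uniform. For $\rho_0=0$, the integer $u$ runs through an arbitrary coset of $D$. Its values are not all congruent modulo $d$. Indeed, the sum of a coset of $\mu_d\subseteq D$ is $kp$ with $0<k<d$, which is not divisible by $d$. Uniformity therefore gives the hypothesis of Lemma \ref{dirichlet}, and $D=\FF_p^*$.

If $d\neq r$, then $L/K$ is totally ramified, so $d=p-1\geq4$ and $r'\geq2$. Write $p\lfloor r'/2\rfloor=\rho_0+r'u_0$ with $0\leq\rho_0<r'$. Then $1\leq u_0\leq p/2$. For this $\rho_0$, the integer $u$ takes all values in $\{0,\dots,p-1\}$ except $u_0$. So $a_0=2$ and $a_k=1$ for $k\neq0,u_0$, which is not uniform.
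\end{proof}

\section{The case $t<\frac{rpe}{p-1}-r$}\label{sectlow}

Here $c>rp$, so every initial element is low. By Theorem \ref{criterion} and Lemma \ref{low}, $\OO_L$ is free if and only if every initial element is minimal. Note that an initial element always minimizes $\nu_{p-1}$ within its class.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $p=2$, so that we may take $\ell=r$. The initial elements are the odd ones, and those with $\nu_1=0$ are $1,3,\dots,r-2$. The others have $\nu_1=1$. Thus freeness means that $Q$ preserves $-2\cdot\{1,\dots,\frac{r-1}2\}$ modulo $r$. By Lemma \ref{interval}, this says that $Q=1$. From now on $p$ is odd.

\emph{The listed values of $\ell$.} If $\ell=\pm1$, then $d=r$ and so $Q=1$. All $\nu_j$ are non-negative, and an initial element has $\nu_j=0$ for $j\leq p-2$. Hence it is minimal. Let $p=3$ and $\ell=-2$. Then $1$ is initial and $\nu_1(1)=-1$. All other elements have $\nu_1\geq0$, with equality for the initial ones. So all initial elements are minimal if and only if $Q$ fixes the class of $1$, that is, $Q=1$.

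\emph{No other value occurs.} Suppose that all initial elements are minimal. Take $0<\ell<rp$ and put $y=rp-\ell$.

Assume first that all initial elements are smaller than $y$. The largest one is $rp-p+(\ell\bmod p)$, so $\ell<p/2$. Suppose that $\ell\geq2$, and put $j=\lfloor p/\ell\rfloor\leq\frac{p-1}2$. The initial element $rp-p+\ell$ has $\nu_j\geq1$. Its class has $p-j\geq\frac{p+1}2$ elements in positions at most $p-j$. By minimality and \eqref{psi}, all of them lie between $rp-(p-1)$ and $rp-1$. This is impossible since $r\geq2$. Hence $\ell=1$.

Assume now that some initial element is at least $y$, and call the class of such an element high. There are at least $r-\lceil y/p\rceil$ high classes. An initial element $n\geq y$ has $\nu_1(n)=1$, whereas $\nu_1(n')=0$ if $n'<y$ and $p\nmid n'$. Therefore
\begin{equation}\label{high}
\text{in a high class, every element smaller than $y$ is divisible by $p$.}
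\end{equation}

Let $y\leq r+1$, so that $1,\dots,y-1$ lie in different classes. If one of these integers is prime to $p$, its class is not high, so it is the initial element of its class. Since $1$ and $2$ cannot both be initial, $y\leq2$. If $y=2$, then $1\equiv\ell\equiv-2\pmod p$ and $p=3$. These are listed values.

Let $y\geq r+2$, and let $1\leq n\leq r$ represent a high class. By \eqref{high}, $p\mid n$ and $n+r\geq y$. Hence $r>p$, and counting high classes gives
$$r-\Big\lceil\frac yp\Big\rceil\leq\Big\lceil\frac{2r-y+1}p\Big\rceil.$$
So $(p-2)r\leq2p-1$. This forces $p=3$, $r\in\{4,5\}$, $n=3$ and $y\in\{r+2,r+3\}$. But Proposition \ref{arith} gives $3\nmid y$ and $r\mid2y$, which excludes all four possibilities.
\end{proof}

\section{The case $\frac{rpe}{p-1}-r\leq t<\frac{rpe}{p-1}$}\label{secthigh}

Here $0<c<rp$, and we take $0<\ell<rp$. We treat $\ell\leq r$ and $\ell>r$ separately.

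\subsection{Small values of $\ell$}

\begin{pro}\label{small}
Suppose that $\ell\leq r$ and put $s=\lfloor c/p\rfloor$. Then $\OO_L$ is $\AH$-free if and only if both of the following hold:
\begin{itemize}
\item[(1)] $r\mid p-1$ or $\ell=r$.
\item[(2)] $Q$ preserves $\{1,\dots,s\}$ modulo $r$.
\end{itemize}
\end{pro}
\begin{proof}
We have $\kappa=1$, $c=rp-(p-1)\ell$ and $s=r-\ell+\lfloor\ell/p\rfloor$. The low elements are $c-pk$ with $1\leq k\leq s$, and their classes form the set $Z=-p\cdot\{1,\dots,s\}$. They have $\nu_j=0$ for all $j$, so they are minimal.

Along the cycle of non-initial elements of a chain, the non-negative numbers $\nu_1$ add up to $\kappa=1$. Call the \emph{base} of the chain the element reached by the only step with $\nu_1=1$. If $n$ lies $i$ steps after the base, where $0\leq i\leq p-2$, then
\begin{equation}\label{steps}
\nu_j(n)=1\ \text{ if }i+j\geq p-1,\qquad\nu_j(n)=0\ \text{ otherwise}.
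\end{equation}
In a chain with a low element, the base is in position $2$. In any other chain, with initial element $n_0$, the progression $n_0,\dots,n_0+(p-1)\ell$ passes $rp$ exactly once, and the base is the only non-initial element smaller than $\ell$. So the bases of these $r-s$ chains form the set
$$I=\{0\leq n<\ell\mid n\not\equiv\ell\ (\mathrm{mod}\ p)\},$$
whose elements are distinct modulo $r$.

We claim that a transversal exists if and only if $QZ=Z$ and $I\cap Z=\emptyset$ in $\ZZ/r$. If these conditions hold, the elements of $I$ lie in split blocks, and are minimal by \eqref{steps}. Together with the low elements they form a transversal.

Conversely, suppose that a transversal exists. Then $QZ=Z$ by Lemma \ref{low} (1). Assume that an element of $I$ is congruent modulo $r$ to a low element $n_0$. By Lemma \ref{low} (2), its chain has a minimal element $n$ lying $i\geq1$ steps after the base. The element $n_0+i\ell$ is in the class of $n$ and lies $i-1$ steps after the base of its own chain. Taking $j=p-1-i$ in \eqref{steps} contradicts the minimality of $n$. This proves the claim.

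The condition $QZ=Z$ is (2). The condition $I\cap Z=\emptyset$ says that $I=p\cdot\{0,\dots,r-s-1\}$ in $\ZZ/r$. Apply $n\mapsto\ell-n$ and use $p\ell\equiv\ell\pmod r$. The condition becomes
$$\{1\leq n\leq\ell\mid p\nmid n\}=\{pk\mid\ell/p<k\leq\ell\}\quad\text{in }\ZZ/r.$$
Adding the multiples of $p$ between $1$ and $\ell$ to both sides, we see that it holds if and only if multiplication by $p$ preserves $\{1,\dots,\ell\}$ modulo $r$. This is true under (1).

Conversely, suppose that it is true and that $\ell<r$. Since $p$ fixes $0$ and $\ell$, it also preserves $\{1,\dots,\ell-1\}$ and $\{1,\dots,r-\ell\}$. If $r>2$, Lemma \ref{interval} applies to one of these three intervals and gives $r\mid p-1$. If $r=2$, this holds because $p\nmid r$.
\end{proof}

\subsection{Large values of $\ell$}

\begin{lema}\label{obstruction}
Let $n_0$ be low, with $g=n_0+c<rp$. If all elements of the chain of $g$ are at least $c$, then $\OO_L$ is not $\AH$-free.
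\end{lema}
\begin{proof}
Otherwise, by Lemma \ref{low} (2), the chain has a non-initial minimal element $n$ in a split block. The element $g$ is in position $2$ and in the class of $n_0$. So $n\neq g$, and $n$ is in a position $i\geq3$. For $j=p+1-i$, \eqref{psi} gives $n+j\ell+c=g+\nu_j(n)rp$. Now $n-c\in S$ is in the class of $n$, in position $i-1$, and
$$\psi^j(n-c)=n-c+j\ell=n_0-c+\nu_j(n)rp.$$
Since $n_0<c$, we get $\nu_j(n-c)<\nu_j(n)$, a contradiction.
\end{proof}

\begin{pro}\label{large}
If $\ell>r$ and $r'>p$, then $\OO_L$ is not $\AH$-free.
\end{pro}
\begin{proof}
Any $r'$ consecutive elements of $S$ include an initial one. For $1\leq j\leq p-1$, let $y_j$ be the remainder of $-j\ell$ modulo $rp$. These are distinct positive multiples of $r'$, and $y_{p-1}=c$. If $g$ is in position $2$, the other elements of its chain are, modulo $rp$,
\begin{equation}\label{chaing}
g-\ell,\quad g-y_1,\quad\dots,\quad g-y_{p-2}.
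\end{equation}

\emph{Case 1: $y_j>c$ for all $j\leq p-2$.} If $\ell\leq c$, induction gives $y_j=rp-j\ell$ for all $j\leq p-1$. Then $(p-1)\ell=rp-c\leq(p-1)r$, contrary to the hypothesis. So $\ell>c$. Choose an initial $n_0<r'$, which is low, and put $g=n_0+c$. Then $g<c+r'$, so all the numbers \eqref{chaing} are negative and their remainders exceed $g$. Lemma \ref{obstruction} applies.

\emph{Case 2: some $y_j<c$, and $c=r$.} We have $(p-1)\ell=r(p\kappa-1)$ with $\kappa\geq2$, so $\ell>2r$. If $k_j$ is the remainder of $-\kappa j$ modulo $p-1$, then
$$y_j=\frac{r(j+pk_j)}{p-1},\qquad1\leq j\leq p-2.$$
By assumption some $k_j$ vanishes. So $\kappa$ is not prime to $p-1$, and no $k_j$ equals $1$. Thus each of these $y_j$ is at most $r-r'$ or greater than $2r$. Choose an initial $n_0$ with $r-r'\leq n_0<r$, and put $g=n_0+r$. Each number in \eqref{chaing} is either at least $r$, or negative with remainder greater than $g$. Lemma \ref{obstruction} applies again.

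\emph{Case 3: some $y_j<c$, and $c>r$.} Since $y_{p-1-j}=c-y_j$, we may assume that $j\leq\frac{p-1}2$. Put $y=y_j$. There is $1\leq j'\leq p-2$ with $j'c\equiv-r\pmod{rp}$. Replacing $j'$ by $p-1-j'$ if necessary, we obtain $j'\leq\frac{p-1}2$ and $j'c\equiv-y'\pmod{rp}$, where $y'\in\{r,c-r\}$. Choose an initial $n$ with
$$\max(y,y')\leq n<\max(y,y')+r'.$$
Then $n<c$, so $n$ is low, and $0\leq n-y'<y\leq n$. The element $n-y'$ is in the class of $n$, in position $1+j'\leq p-j$. Since $j\ell\equiv-y\pmod{rp}$, \eqref{psi} gives $\nu_j(n-y')=\nu_j(n)-1$. So $n$ is not minimal, and by Lemma \ref{low} (1) there is no transversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Since $r'\geq r/(p-1)$ and $p\nmid r'$, the inequality $r>(p-1)^2$ implies $r'>p$. Assume that $r'>p$, so that $r\nmid p-1$. By Propositions \ref{small} and \ref{large}, $\OO_L$ is free if and only if $\ell=r$ and $Q$ preserves $\{1,\dots,\lfloor r/p\rfloor\}$. As $1\leq\lfloor r/p\rfloor<r/2$, Lemma \ref{interval} shows that the last condition means $Q=1$.
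\end{proof}

\begin{example}\normalfont
The bound $r'>p$ cannot be lowered. Let $p$ be odd and $e=2$. Let $L/K$ be the compositum of a cyclic degree $p$ extension with jump $2$ and a totally ramified extension of degree $r=p-1$, with the classical structure. Then $\ell=c=2r$, $r'=p-1$, and the chains coincide with the blocks. We claim that $\{0,\dots,r-1\}$ is a transversal, so that $\OO_L$ is free.

Let $n<r$. By \eqref{psi}, an element of its class with smaller $\nu_j$ can only be $n+r$, and then $\psi^j(n+r)=\psi^j(n)-r$ and $\psi^j(n)\equiv n\pmod{rp}$. This forces $j=p-1$ and $n+r$ to be initial, so $n\equiv r\pmod p$. That is impossible because $r<p$.
\end{example}

\section{Consequences}\label{sectcons}

In this section $L/K$ is Galois with $|G_1|=p$, and $H=K[G]$. Thus $\ell=t$ and $Q=\langle q\rangle$. By Proposition \ref{arith} (2), $G_0$ is cyclic if and only if $r\mid t$.

In degree $p$ with dihedral normal closure, freeness is automatic over an absolutely unramified field \cite[Section 8]{GM22}. The next result shows what remains of this when tame ramification is allowed. The case of cyclic $G_0$ was treated by Bergé \cite{Ber}, and the metacyclic extensions of Jaulent \cite{Jau} have $r\mid p-1$.

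\begin{coro}\label{qp}
Let $K/\QQ_p$ be unramified and let $t\neq\frac{rp}{p-1}$. Then $\OO_L$ is $\AH$-free if and only if one of the following holds:
\begin{itemize}
\item[(1)] $r\mid p-1$.
\item[(2)] $G_0$ is cyclic, and $r<p$ or $r\mid q-1$.
\end{itemize}
If $K=\QQ_p$ and $t=\frac{rp}{p-1}$, then $\OO_L$ is $\AH$-free.
\end{coro}
\begin{proof}
If $c>0$, then $r\leq c=rp-(p-1)t$, so $1\leq t\leq r$ and Proposition \ref{small} applies. If $r\mid p-1$, then $Q=1$. If $t=r$, then $s=\lfloor r/p\rfloor$, and by Lemma \ref{interval} the condition on $Q$ says that $r<p$ or $Q=1$.

Let $c=0$ and $K=\QQ_p$. Then $d=p-1$ and $\Delta=\FF_p^*\times\langle p\rangle$. The set $T=\{0<\rho<pr'\mid p\nmid\rho\}$ has one element in each chain. Its elements minimize every $\nu_j$ on $S$. Let $Y\subseteq\ZZ/r$ be an orbit of $\langle p\rangle$, and let $k$ be the number of integers in $[0,r')$ with residue in $Y$. Since $pr'=r+r'$, there are $|Y|+k$ integers in $[0,pr')$ with residue in $Y$. Exactly $k$ of them are multiples of $p$, because $pY=Y$. So $T$ has $|Y|$ elements in the block $\FF_p^*\times Y$, and it is a transversal.
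\end{proof}

\begin{example}\normalfont
For $r>1$, freeness does not bound the length of the continued fraction of $t/p$. Let $1\leq k\leq p-1$, and let $L$ be the splitting field of $(x^p+px^k+p)(x^{p-1}+p)$ over $\QQ_p$. Then $r=p-1$. A root of the first factor generates a field whose different has exponent $p+k-1$, whence $t=k$. By Corollary \ref{qp}, $\OO_L$ is free for every $k$.
\end{example}

Finally, maximal ramification no longer guarantees freeness, even for normal closures of degree $p$ extensions.

\begin{coro}
Let $L=K(\zeta_p,\sqrt[p]{\pi_K})$. Then $\OO_L$ is $\AH$-free if and only if $K(\zeta_p)/K$ has degree $p-1$ or ramification index at most $2$.
\end{coro}
\begin{proof}
The different of $K(\sqrt[p]{\pi_K})/K$ has exponent $pe+p-1$, which gives $c=0$. The group $G/G_1=\mathrm{Gal}(K(\zeta_p)/K)$ acts faithfully on $G_1$. So $|D|=[K(\zeta_p):K]$, and $d=r$ is the ramification index of $K(\zeta_p)/K$. Apply Proposition \ref{maxram}.
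\end{proof}

\end{document}
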